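# Rigorous low-temperature phases of a classical spin system with competing superexchange and double exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy inequalities and reflection positivity are used to study classical spins on $\mathbb Z^d$ with superexchange $J_{AF}<0$ and double exchange $J_{DE}>0$. Let $y=J_{DE}^2/(4J_{AF}^2)-1$. For $d\ge21$ and every $0<|y|<1$, we prove that there is a ferrimagnetic phase whose sublattice magnetizations tend to $1$ and $|y|$ as $T\to0$. For all $d\ge3$, we prove that the magnetization vanishes in a wedge around $y=0$ and that the saturated canted state is never selected. For $d\ge21$ the two bounds locate the onset of magnetization at $T\asymp y^2$. For $3\le d\le20$, ferrimagnetism is reduced to the exclusion of coplanar states, which we leave open.

## I. Introduction

In doped manganites, double exchange tends to align the manganese spins [1], while superexchange favors antiparallel neighbors. De Gennes proposed that the compromise is a canted state of two saturated sublattices [2]. In the spin-only model, however, this state belongs to a macroscopically degenerate family, and the order must be chosen by fluctuations [3].

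Tsai and Landau [4] simulated the model on the cubic lattice. They found two regions, called I and II, with sublattice magnetizations of different lengths, meeting at $|J_{AF}|/J_{DE}=1/2$. Alonso *et al.* [5] confirmed these phases by larger simulations and mean-field theory. They pictured one sublattice as aligned and the other as spread over a cone. Between the two regions they found a nonmagnetic phase like that of the antiferromagnetic $RP^2$ model [6].

To our knowledge, none of these findings has been proved in any dimension. Related rigorous work treats few-parameter families of ground states [7] or discrete spins [8]. The difficulty here is that cone states and coplanar states have weights with the same power of $T$, so the free energy must be controlled to order $T$. We obtain such control and prove the existence of regions I and II for $d\ge21$. Our other results include the cubic lattice.

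## II. Model and Methods

Unit vectors $S_x\in\mathbb R^3$ on $\mathbb Z^d$, $d\ge3$, interact through

$$
\mathcal H=-J_{AF}\sum_{\langle x,x'\rangle}S_x\cdot S_{x'}-J_{DE}\sum_{\langle x,x'\rangle}\sqrt{1+S_x\cdot S_{x'}} .\tag{1}
$$

We set $|J_{AF}|=k_B=1$ and $z=2d$. The range $|J_{AF}|/J_{DE}>1/\sqrt8$ is $-1<y<1$, with $y>0$ in region I and $y<0$ in region II. We fix any $y_*<1$ and assume $|y|\le y_*$. Constants $c,C>0$ depend only on $d$ and $y_*$.

Apart from the constant $-(2+y)$, a bond with $S_x\cdot S_{x'}=u$ has energy $(\sqrt{1+u}-\sqrt{1+y})^2$. Put

$$\vartheta=\arccos y,\qquad s=\sin\vartheta,\qquad \eta=2\sqrt{(1+y)T},$$

and call $r=(u-y)/\eta$ the *residual* of the bond. The Boltzmann factor $\kappa(u)$ satisfies

$$
\kappa\le e^{-cr^2},\qquad -\log\kappa=r^2[1+O(\eta r)].\tag{2}
$$

Let $P$ be the limit of $\log\int\prod\kappa$ per pair of sites, with area measure on each sphere.

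A *pure phase* is a Gibbs state that is invariant and ergodic under the translations preserving the sublattices $A$ and $B$. Its magnetizations are $\mathbf m_A$ and $\mathbf m_B$. A *symmetric state* is a Gibbs state invariant under all lattice isometries. Averaging a pure phase over isometries gives a symmetric state, and every symmetric state is a mixture of pure phases.

We use the variational principle [9]. It implies that the right derivative of the pressure along a summable perturbation is the largest mean of that perturbation among invariant Gibbs states.

**A trial state.** Fix a unit vector $\omega$ and take all spins independent. A $B$ spin lies near $\omega$, with transverse part $\eta v/s$, where $v\in\mathbb R^2$ has density proportional to $e^{-z|v|^2/2}$. An $A$ spin has uniform transverse direction $e$ and $\omega\cdot S=y+\eta t$, where $t$ has density proportional to $e^{-zt^2}$. Truncate $|v|$ and $|t|$ at $\eta^{-1/4}$.

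The residuals are $t+e\cdot v+o(1)$, so the energy per pair is $(3/2+o(1))T$. Up to $o(1)$, the two entropies are $\log[2\pi e\eta^2/(zs^2)]$ and $\log[2\pi\eta\sqrt{\pi e/z}]$. Hence

$$
P\ge\log\frac{4\pi^{5/2}\eta^3}{s^2z^{3/2}}-o(1).\tag{3}
$$

**An entropy inequality.** We adapt the comparison with a complete bipartite graph due to Kahn and to Galvin and Tetali [10]. To make it uniform as $T\to0$, we pin three spins and insert a weight.

In a symmetric state, let $S_1,\dots,S_z$ be the spins adjacent to the origin, which we take in $A$. For $i\le3$, $S_i$ is at $e_i$ and $S_{i+3}$ is at $-e_i$. Put $n=z-3$. Given these spins, draw $c_1,\dots,c_n$ independently from the conditional law of the central spin. Call the joint law $Q$.

Let $\delta_{ijl}$ be $\eta$ plus the smallest distance among $S_i,S_j,S_l$, and define

$$
\delta=\delta_{123},\qquad W=\Big(\frac{\delta^3}{\delta_{156}\,\delta_{426}\,\delta_{453}}\Big)^{2/5}.
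$$

For an event $E$, define

$$
\|E\|=\eta^{-3n}\sup_{S_1,S_2,S_3}\int_E W\prod_{i,j}\kappa(S_i\cdot c_j)\,dS_4\cdots dS_z\,dc_1\cdots dc_n .
$$

**Lemma 1.** *For every event $E$,*

$$
n(P-3\log\eta)\le Q(E)\log\frac{\|E\|}{Q(E)}+Q(E^c)\log\frac{\|E^c\|}{Q(E^c)}.\tag{4}
$$

*Proof.* Let $w=\int\prod_i\kappa(S_i\cdot c)\,dc$, and let $H_B$ be the entropy per spin of sublattice $B$. The $A$ spins are independent given $B$, so $P=H_B+\langle\log w\rangle$.

The site $e_1$ is lexicographically last among the neighbors of the origin. Thus $H_B\le H(S_1\mid S_l,\ l\ne1)$, and by symmetry the same holds for each $S_i$. The chain rule gives

$$nH_B\le H(S_4,\dots,S_z\mid S_1,S_2,S_3).$$

Also $n\langle\log w\rangle=H(c\mid S)+\sum_{i,j}\langle\log\kappa(S_i\cdot c_j)\rangle$. The four triples in $W$ are related by isometries, so $\langle\log W\rangle=0$.

The left side of (4) is therefore at most $\langle\log(\eta^{-3n}W\prod\kappa/\varphi)\rangle$, where $\varphi$ is the density of $Q$ given $S_1,S_2,S_3$. Apply Jensen's inequality on $E$ and on $E^c$. ∎

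Let $\alpha_i$ be the azimuth of $S_i$ about $c_1$, and put

$$\rho=\eta+\max_{i,l}|\sin(\alpha_i-\alpha_l)|.$$

Let $M$ be the least positive integer bounding the absolute residuals of all pairs $(S_i,c_j)$.

**Lemma 2.** *For small $T$, every event satisfies $\|E\|\le C$ and $Q(E)\log(1/\|E\|)\le C$. As $T\to0$, the variables*

$$
M,\qquad \rho/\delta,\qquad \delta/\rho,\qquad \rho/|\sin(\alpha_i-\alpha_l)|\quad(i\ne l)\tag{5}
$$

*are tight. In any weak limit, on the event $\rho>0$, the triple $(\alpha_4,\alpha_5,\alpha_6)$ almost surely avoids any given closed null set invariant under a common rotation.*

*Proof.* We start with an area bound. Suppose that $c$ has residuals at most $M$ with both $S$ and $S'$. Then the set of all $c'$ with this property has area at most

$$
\frac{CM^2\eta^2}{\eta+|\det(c,S,S')|}.\tag{6}
$$

Indeed, $c'\mapsto(u,u')=(c'\cdot S,c'\cdot S')$ is two-to-one with Jacobian $\sqrt D$, where

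$$D=\det(c',S,S')^2=1-g^2-u^2-u'^2+2guu',\qquad g=S\cdot S'.$$

The function $D$ is concave. Integrating along rays from a point where $D=D_0$ gives $\int_{D>0}D^{-1/2}\le Ct^2D_0^{-1/2}$ on the disc of radius $t$ about that point. Taking $t=3M\eta$, and using also the trivial area bound $CM\eta$, proves (6).

By (2), the region $M>\eta^{-1/2}$ contributes less than any power of $\eta$. Divide the rest according to $M$ and the dyadic scale $t\le\rho<2t$.

Two of $\alpha_1,\alpha_2,\alpha_3$ are within $2\pi/3$. For that pair, $\delta\le CM(\eta+|\det(c_1,S_i,S_l)|)$. Hence $\delta\le CMt$, and the variables are restricted as follows.

- By (6), $c_1$ lies in an area at most $CM^3\eta^2/\delta$.
- For $i\ge4$, $dS_i=\eta\,dr_i\,d\alpha_i$, where $|r_i|\le M$ and $\alpha_i$ lies in a set of length $Ct$.
- By (6), each of $c_2,\dots,c_n$ lies in an area at most $CM^2\eta^2/t$.

On these angular sets, $\int\delta_{156}^{-4/5}d\alpha_5d\alpha_6\le Ct^{6/5}$, and likewise for the other two triples. The Loomis–Whitney inequality

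$$
\int f_1(\alpha_5,\alpha_6)f_2(\alpha_4,\alpha_6)f_3(\alpha_4,\alpha_5)\le\prod_i\|f_i\|_2\tag{7}
$$

then gives $\int W\,d\alpha\le Ct^n(\delta/t)^{6/5}$. The class $(M,t)$ thus contributes at most

$$
CM^Ce^{-cM^2}(\delta/t)^{1/5},\tag{8}
$$

which is summable over $M$ and $t\ge\delta/(CM)$.

This proves $\|E\|\le C$. The bound on $Q(E)$ follows from (3) and (4). The tails of (8) give tightness of the first three variables in (5).

If the angles are further confined to a set of measure $\varepsilon t^n$, Hölder's inequality with exponents $9/8$ and $9$ improves (8) by a factor $C\varepsilon^{1/9}$. This proves the assertion about null sets. It also gives tightness of the last variable in (5) when $\max(i,l)\ge4$, and symmetry covers the other pairs. ∎

**From finite blocks to long-range order.** The classical infrared bound [11] requires reflection positivity through bonds, which is unavailable for (1). We use reflections through sites instead. Spectral monotonicity along axes and diagonals appears in Ref. [12]. For ferromagnets, related arguments with auxiliary couplings and adapted tori are given by Qiu [13], who also credits Kuik.

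**Lemma 3.** *Let $X_x=(S_x,S_xS_x^{\mathsf T})$. For every $T$ and $y$ there is a symmetric state with the following property. The average of $X$ over either sublattice in a cube of side $2L$ is within $CL^{-1/3}$, in $L^2$, of its infinite-volume limit.*

*Proof.* Let $Y=\int_1^2(m-\Delta)^{-1}dm$, where $\Delta$ is the lattice Laplacian. This kernel decays exponentially. Put $G(x)=\langle X_0\cdot X_x\rangle$. Choose a translation-invariant Gibbs state maximizing $\sum_xY(x)G(x)$, and average it over isometries.

Fix $v=e_i$ or $e_i\pm e_j$, and let $R$ be reflection in $v^\perp$. On the half-space $x\cdot v\ge0$ define

$$\mathbf Y(x,x')=Y(x-Rx'),\qquad \mathbf G(x,x')=G(x-Rx').$$

Write momenta as $k=p+qv$ with $p\perp v$. The symbol of $m-\Delta$ has the form $m+a(p)-b(p)\cos q$. A transverse Fourier transform therefore turns $\mathbf Y$ into

$$
\mathbf Y_p(j,j')=\int_1^2\gamma_m\lambda_m^{j+j'}dm,\qquad \gamma_m>0,\quad|\lambda_m|\le1-c,
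$$

where $j,j'\ge0$ label layers. Thus $\mathbf Y$ is bounded and positive semidefinite.

If $b(p)\neq0$, then $\lambda_m$ is strictly monotone in $m$. A bounded sequence annihilated by $\mathbf Y_p$ then has a generating function vanishing on an interval, so it is zero. Hence $\mathbf Y_p$ has dense range in $\ell^1$.

We claim that $\mathbf{YGY}\ge0$. For finitely supported $f$, put $F=\sum_x(\mathbf Yf)(x)X_x$, and let $F_\ell$ be its restriction to $0\le x\cdot v\le\ell$. Place walls at $x\cdot v\in\ell\mathbb Z$, and define three interactions:

- $U=\sum_{x,x'}Y(x-x')X_x\cdot X_{x'}$.
- $U_\ell$ keeps only the pairs contained in the union of two adjacent closed slabs.
- $V_\ell$ is the sum of all translates of $F_\ell\cdot RF_\ell$ by lattice vectors preserving the walls.

Multiply the Gibbs weight by $e^{\varepsilon(U_\ell-tV_\ell)}$, with $\varepsilon>0$. The added coupling across a wall is $\varepsilon$ times the restriction to a slab of

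$$2\mathbf Y-t\sum_u(\mathbf Yf_u)(\mathbf Yf_u)^{\mathsf T},$$

where $f_u$ runs over the transverse translates of $f$. This matrix is positive semidefinite for $0\le t\le t_0=(\|f\|_1^2\|\mathbf Y\|)^{-1}$.

No nearest-neighbor bond crosses a wall. The weight is therefore reflection positive in the walls [14], on tori with one period in $2\ell\mathbb Zv$ and the others in $v^\perp$. In particular $\langle V_\ell\rangle\ge0$, so the pressure is nonincreasing on $0\le t\le t_0$.

It follows that the pressure with $\varepsilon(U_\ell-t_0V_\ell)$ exceeds that with $\varepsilon U$ by at most $C\varepsilon e^{-c\ell}$. Take right derivatives at $\varepsilon=0$. Since our state maximizes the mean of $U$, it satisfies

$$t_0\langle F_\ell\cdot RF_\ell\rangle/\ell\ge-Ce^{-c\ell}.$$

Letting $\ell\to\infty$ proves the claim.

Disintegrate the spectral measure $\hat G$ with respect to $p$. For almost every $p$ with $b(p)\ne0$, the claim and the dense range show that the Fourier coefficients in $q$ form a bounded positive semidefinite Hankel sequence. They are thus the moments of a measure on $[-1,1]$. On $0<q<\pi$, the conditional density is a mixture of the kernels

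$$\frac{1-\lambda^2}{1-2\lambda\cos q+\lambda^2}.$$

So $q^2$ times this density is nondecreasing.

For small $r$, let $\mathcal B=\{r<k_1\le2r,\ |k|_\infty\le2r\}$. Translate it successively by $t_1e_1$, $t_2(e_1+e_2)$ and $t_3(e_1+e_3)$, where $t_1\in[\frac12,1]$ and $t_2,t_3\in[0,\frac12]$ are multiples of $5r$. We have $b(p)\ne0$ along all these moves.

The first move retains at least a fraction $cr^2$ of the mass, and each of the others at least a fraction $c$. There are at least $cr^{-3}$ disjoint translates, so $\hat G(\mathcal B)\le Cr$. Symmetry and dyadic summation give

$$\hat G\{0<|k|_\infty\le r\}\le Cr.$$

The same holds around $(\pi,\dots,\pi)$, since shifting $q$ by $\pi$ only reverses the sign of $\lambda$. The mean-square errors of the uniform and staggered averages are thus at most $Cr+C(Lr)^{-2}$. Take $r=L^{-2/3}$. ∎

## III. Results

Our main result establishes regions I and II.

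**Theorem 1.** *Let $d\ge21$. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, whenever $0<T\le y^2/C_\varepsilon$, some pure phase and unit vector $\omega$ satisfy*

$$
|\mathbf m_B-\omega|+|\mathbf m_A-y\,\omega|\le\varepsilon.\tag{9}
$$

At fixed $y\neq0$, these phases have $|\mathbf m_B|\to1$ and $|\mathbf m_A|\to|y|$. The angle between the magnetizations tends to $0$ in region I and to $\pi$ in region II.

**Theorem 2.** *Let $d\ge3$. There is $c>0$ such that, if $0<T\le c$ and $y^2\le cT$, every pure phase has $\mathbf m_A=\mathbf m_B=0$.*

Thus the scale $y^2$ in Theorem 1 is optimal. On the cubic lattice, the value $|\mathbf m_B|=1$ given in Ref. [4] at $|J_{AF}|/J_{DE}=1/2$ is not the low-temperature equilibrium limit, in agreement with the numerical findings of Ref. [5].

**Theorem 3.** *Let $d\ge3$.*

*(a) The free energy per spin is $-d(2+y)-\frac34T\log T+O(T)$.*

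*(b) For $0<T\le y^2/C_\varepsilon$, some pure phase either satisfies (9), or satisfies $\langle(\nu\cdot S_x)^2\rangle\le\varepsilon$ for all $x$ and some unit vector $\nu$.*

*(c) There is $c>0$ such that, for $0<T\le c$, every pure phase has $\min(|\mathbf m_A|,|\mathbf m_B|)\le1-c$.*

Part (a) follows from (3), (4) and Lemma 2, which give $P=3\log\eta+O(1)$. For the rest, we first classify the local limits and then exclude the coplanar ones.

**Local structure.** Consider symmetric states with $T/y^2\to0$. Write $\rho_x$ for $\rho$ evaluated at site $x$, with $c_1$ replaced by the spin at $x$. Pass to a subsequence on which $y\to y_\infty$. By Skorokhod's representation, we may also assume that the spins, the residuals and the ratios in (5) converge almost surely at every site.

**Lemma 4.** *Almost surely, either all limiting spins lie on one great circle, or all spins of one sublattice tend to a single vector $\omega$, with pairwise differences $O(\eta)$.*

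*Proof.* Call $x$ *open* if $\lim\rho_x>0$. If no site is open, each limiting spin lies on a great circle with all its neighbors. Adjacent spins are not collinear, so these circles coincide.

Let $x$ be open, and consider a plaquette $x,w,x',w'$. By (5), $\det(S_x,S_w,S_{w'})$ stays away from zero. The two bond constraints at $x'$ leave two possibilities:

$$
S_{x'}=S_x+O(\eta)\quad\text{or}\quad S_{x'}=2y\,\Pi_{ww'}-S_x+O(\eta),\qquad \Pi_{ww'}=\frac{S_w+S_{w'}}{1+S_w\cdot S_{w'}}.\tag{10}
$$

In the first case, (5) gives $\rho_w,\rho_{w'}=O(\eta)$. In the second, $|\det(S_w,S_x,S_{x'})|$ is of order $|y|$, and similarly at $w'$, so $\rho_w,\rho_{w'}\gg\eta$. If the second case occurs along a subsequence, it therefore eventually occurs there for every plaquette at $x$.

Suppose this happens. Take the cube at $x$ spanned by the neighbors labelled $4,5,6$. The spin $Z$ at its opposite corner satisfies

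$$
Z\cdot(2y\Pi_{il}-S_x)=y+O(\eta),\qquad il=45,46,56.\tag{11}
$$

If $y_\infty=0$, then in the limit $Z\perp S_x$. Since $\eta/y\to0$, the three numbers $Z\cdot\Pi_{il}$ also agree in the limit. The limiting $\Pi_{il}$ are the intersections of three pairwise nonparallel tangents to the unit circle of $S_x^\perp$. They form a nondegenerate triangle, which forces $Z=0$, a contradiction.

If $y_\infty\ne0$, pass to the limit. Reversing one sublattice if necessary, assume $y>0$. Form the Gram determinant of $Z$ and the three vectors $2y\Pi_{il}-S_x$, using $Z\cdot Z=1$ and (11). It is an analytic function of $(\alpha_4,\alpha_5,\alpha_6)$, and it must vanish.

This function is not identically zero. For azimuths $(-\epsilon,0,\epsilon)$, the three vectors have azimuths $0$ and $\pm\epsilon/2$. Their polar angles are $2\vartheta-sy\epsilon^2$ and $2\vartheta-sy\epsilon^2/4$, up to $O(\epsilon^4)$. The circle through them has limiting geodesic curvature

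$$
\cot2\vartheta-\frac{3}{2sy}=\frac{y^2-2}{sy}.
$$

This is neither $0$ nor $\pm y/s$. So the vectors are linearly independent and lie on no circle of angular radius $\vartheta$, and the determinant is nonzero. Its zero set is therefore null, and Lemma 2 excludes it almost surely.

Only the first case of (10) remains. Every diagonal neighbor of $x$ is then open, and the conclusion propagates over the sublattice. ∎

**Exclusion of coplanar states.** This is the only step that needs large $d$.

**Lemma 5.** *For $d\ge21$, there is no sequence of symmetric states and unit vectors $\nu$ with $T/y^2\to0$ and $\langle(\nu\cdot S_x)^2\rangle\to0$.*

*Proof.* Suppose there is one. All $S_i$ and $c_j$ approach $\nu^\perp$, so $\rho\to0$ in probability.

Also $\rho/\eta\to\infty$ in probability. To see this, suppose $M\le K$, $\rho\le K\eta$ and $|\nu\cdot S_1|,|\nu\cdot c_2|\le\gamma$. Then $c_2$ is confined to an area $O(\gamma\eta)$, in place of the area of order $\eta$ allowed in Lemma 2. This event thus has norm $O(\gamma)$, and hence small probability.

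We may therefore choose $\gamma\to0$ so slowly that

$$
E=\{M\le K,\ \ K^{-1}\le\rho/\delta\le K,\ \ \eta/\gamma\le\delta\le\gamma\}
$$

satisfies $\lim_{K\to\infty}\liminf_{T\to0}Q(E)=1$. We bound $\|E\|$ at fixed $K$.

*Coordinates.* Permuting the first three axes, assume that $S_1,S_2$ are the closest pinned pair. Their distance is $\delta'=\delta-\eta\sim\delta$. Use heights and longitudes $(\zeta_i,\psi_i)$ for $S_i$ and $(\xi_j,\chi_j)$ for $c_j$, with the equator chosen so that

$$\zeta_1=-\zeta_2=\delta'/2,\qquad \psi_1=\psi_2=0.$$

The area element is $d\zeta\,d\psi$. On $E$ we have $\xi_j=O(\eta/\delta)$ and $\chi_j=\tau_j\vartheta+o(1)$, with $\tau_j=\pm1$.

Since $\rho=O(\delta)$, each $S_i$ is within $O(\delta)$ of either $S_1$ or $2yc_1-S_1$. In these two cases set $(\sigma_i,\zeta_i^0)=(1,0)$ and $(-1,2y\xi_1)$, respectively. Then $\zeta_i-\zeta_i^0=O(\delta)$.

A bond has zero residual when its longitude difference is $\pm\Theta$, where

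$$
\cos\Theta(\zeta,\xi)=\frac{y-\zeta\xi}{\sqrt{(1-\zeta^2)(1-\xi^2)}}.
$$

Here $\zeta_i\xi_j=O(\eta)+o(y)=o(y)$, so $\Theta=\vartheta+o(y)$.

If $\sigma_i=-1$ and $\tau_j\ne\tau_1$, all four steps of the cycle $S_1,c_1,S_i,c_j$ go the same way around the equator. This is impossible, because $4\vartheta$ is at distance at least $c|y|$ from $2\pi\mathbb Z$. Hence either all $\tau_j$ agree or all $\sigma_i=1$. There are at most $3\cdot2^n$ sign patterns.

*Linearization.* Since $\partial_\zeta\partial_\xi\Theta=1/s+o(1)$ and $(\zeta_i-\zeta_i^0)\xi_j=O(\eta)$,

$$
\Theta(\zeta_i,\xi_j)=\Theta(\zeta_i,0)-\Theta(\zeta_i^0,0)+\Theta(\zeta_i^0,\xi_j)+\frac{(\zeta_i-\zeta_i^0)\xi_j}{s}+o(\eta).\tag{12}
$$

Put $a_i=\sigma_i(\zeta_i-\zeta_i^0)/\delta'$ and $b_j=\tau_j\xi_j\delta'/\eta$. Up to $o(1)$, the absolute residual of $(S_i,c_j)$ is

$$
\frac s\eta\,\big|\chi_j-\psi_i-\sigma_i\tau_j\Theta(\zeta_i,\xi_j)\big|=|q_j-p_i-a_ib_j-g_{ij}|+o(1).
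$$

Here $p_i$ and $q_j$ are shifted longitudes in units of $\eta/s$, chosen as follows.

- If all $\tau_j$ agree, absorb the first two terms of (12) in $p_i$. Then $g$ depends only on $b$.
- Otherwise all $\sigma_i=1$. Absorb the third term in $q_j$. Then $g$ depends only on $a$.

In both cases $a_1=-a_2=\frac12$ and $g_{1j}=g_{2j}$, and we may take $p_1=p_2=0$. The change of variables is triangular, with Jacobian $(\eta^3/s^2)^n$.

Discard the factors $\kappa(S_3\cdot c_j)\le1$, leaving $N=n+2$ rows. Distances between the spins $S_i,S_l$ are at least $\delta'|a_i-a_l|$. So $W\le(1+o(1))W_0$, where $W_0$ is the product of $(\min|a_i-a_l|)^{-2/5}$ over the triples $156$, $426$ and $453$. Each pattern contributes at most $(1+o(1))s^{-2n}I$ to $\|E\|$, where

$$
I=\int W_0\exp\Big[-\sum_{i\ne3}\sum_j(q_j-p_i-a_ib_j-g_{ij})^2\Big]\,da\,dp\,db\,dq .
$$

We extend the integral to all real values of the unpinned variables, setting $g=0$ where it was undefined.

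*Gaussian integration.* Bars denote means and tildes denote centering, in both indices for $g$. Split the sum of squares into row means, centered column means and the doubly centered part. The means of rows 1 and 2 differ by $\bar b$. Integration over $p$ and $q$ therefore gives

$$
\Big(\frac\pi n\Big)^{n/2}\Big(\frac\pi N\Big)^{(n-1)/2}\sqrt{\frac\pi2}\;\exp\Big[-\frac{n\bar b^2}{2}-\|\tilde a\otimes\tilde b+\tilde g\|^2\Big].
$$

Put $\beta=|\tilde b|^2$. If $g$ depends only on $a$, the squared norm is at least $|\tilde a|^2|\tilde b+b^*(a)|^2$, and we remove $b^*$ by translating $\tilde b$. If $g$ depends only on $b$, it is at least $\beta|\tilde a+a^*|^2$, where $a^*=\tilde g\tilde b/\beta$ and $a_1^*=a_2^*$.

In either case, what remains for $a_4,\dots,a_z$ is a Gaussian with

$$
\text{mass }\ e^{-\beta/2}(\pi/\beta)^{n/2}\sqrt{N/2},\qquad \text{covariance }\ \frac{\mathrm{Id}+\frac12\mathbf 1\mathbf 1^{\mathsf T}}{2\beta}.
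$$

Conditionally on a common random shift, these variables are independent, with densities at most $\sqrt{\beta/\pi}$. Each minimum in $W_0$ is thus below $t$ with probability at most $6t\sqrt{\beta/\pi}$. By (7), the mean of $W_0$ is at most

$$
\big[5(36\beta/\pi)^{2/5}\big]^{3/2}\le48.4\,\beta^{3/5}.
$$

The integral over $\sqrt n\,\bar b$ gives $\sqrt{2\pi}$, and

$$
\int_{\mathbb R^{n-1}}\beta^{3/5-n/2}e^{-\beta/2}\,d\tilde b=\frac{\pi^{(n-1)/2}\,2^{1/10}\,\Gamma(1/10)}{\Gamma(\frac{n-1}2)},\qquad 2^{1/10}\Gamma(1/10)<10.2 .
$$

Summing over the patterns,

$$
\|E\|\le(1+o(1))\,s^{-2n}\,\frac{1050\,N\,(2\pi^2)^n}{(nN)^{n/2}\,\Gamma(\frac{n-1}2)}.\tag{13}
$$

*Comparison.* Insert (3), (13) and $\|E^c\|\le C$ in (4). Let $T\to0$ and then $K\to\infty$. This gives

$$
1\le\frac{1050\,N}{\Gamma(\frac{n-1}2)}\Big(\frac{z^3}{4\pi nN}\Big)^{n/2}\le7200\,(n+2)(n-1)\Big(\frac e{2\pi}\Big)^{n/2}.\tag{14}
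$$

The second inequality uses $\Gamma(x)\ge\sqrt{2\pi}\,x^{x-1/2}e^{-x}$ and, for $n\ge39$,

$$
\frac n2\log\frac{z^3}{nN(n-1)}\le4+\frac2{n-1}-\frac1{n+2}<4.03 .
$$

At $n=39$, which is $d=21$, the logarithm of the right side of (14) is less than $16.24-16.33<0$. It decreases for larger $n$. This is a contradiction. ∎

**The half-turn.** Suppose that the neighbors of a site $w$ are within $\epsilon$ of one another. Rotate $S_w$ by $\pi$ about their mean direction. This map preserves area. It changes the residuals of the bonds at $w$ according to

$$
r_i\mapsto2\bar r-r_i+O(\epsilon^2/\eta),\tag{15}
$$

and $r_i\mapsto2\bar r-r_i$ preserves $\sum_i r_i^2$.

**Proof of Theorems 1 and 3(b).** It suffices to find the required phases along a subsequence of any sequence with $T/y^2\to0$. Use the states of Lemma 3.

For a cube $\Lambda$, let $\Phi_\Lambda$ be the smaller of two numbers:

- the least eigenvalue of the average of $S_xS_x^{\mathsf T}$ over $\Lambda$;
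- the distance of the pair of sublattice averages of $S_x$ from the set $\{(y\omega,\omega),(\omega,y\omega):|\omega|=1\}$.

In the coplanar alternative of Lemma 4, the first number tends to zero.

Let $f_w$ be the conditional mean of $S_w$ given its neighbors. In the other alternative, take $w$ outside the aligned sublattice. Its neighbors are within $O(\eta)$ of one another. By (2) and (15), its conditional law is asymptotically invariant under the half-turn, so $f_w-y\omega\to0$.

On either sublattice the variables $S_w-f_w$ are centered and uncorrelated. Consequently

$$\limsup\langle\Phi_\Lambda\rangle\le C|\Lambda|^{-1/2}.$$

The function $\Phi$ is Lipschitz in the averages of $X$. Lemma 3 therefore shows that its infinite-volume value has mean tending to zero. By ergodic decomposition there are pure phases with $\Phi\to0$. Shifting by one lattice step if necessary, we obtain Theorem 3(b).

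For $d\ge21$, Lemma 5 applied to the symmetrized phases keeps the least eigenvalue away from zero. Hence (9) holds. ∎

**Proof of Theorem 3(c).** Suppose that $T\to0$ and $|\mathbf m_A|,|\mathbf m_B|\to1$, and symmetrize. On a plaquette $x,w,x',w'$, both $D=S_x-S_{x'}$ and $D'=S_w-S_{w'}$ tend to zero in probability. All estimates below are in probability.

We have $D\cdot(S_x+S_{x'})=0$ and $D\cdot S_w=O(\eta)$, and likewise for $D'$. If both vectors are much longer than $\eta$, both are therefore nearly parallel to $S_x\times S_w$. Since $D\cdot D'=O(\eta)$, one of them is $O(\sqrt\eta)$.

By symmetry and (5), for large $K$ the following conditions hold together with probability at least $1/4$:

- the neighbors of $w$ are within $K\sqrt\eta$ of one another;
- the absolute residuals at $w$ are at most $K$;
- $|D'|\le s/2$.

By (15), the half-turn changes the weight on this event by a bounded factor. Its image has $|D'|\ge s$. So $|D'|\ge s$ has probability bounded away from zero, a contradiction. ∎

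**Proof of Theorem 2.** Work on a torus of large even side $L$. Add sublattice fields $h=(h_A,h_B)$ through factors $e^{h_x\cdot S_x}$, with $|h|\le1$. Write $\mathcal E_e=-\log\kappa$ for a bond $e$.

The measure is reflection positive through sites. We apply the chessboard estimate [14] to $\exp(2^{-d}\sum_e\mathcal E_e)$, where the sum is over the bonds of a unit cube. Each bond belongs to $2^{d-1}$ cubes. Thus every set $\Gamma$ of bonds satisfies

$$
\Big\langle\exp\Big(2^{-d}\sum_{e\in\Gamma}\mathcal E_e\Big)\Big\rangle\le\Big[\frac{Z_h(2T)}{Z_h(T)}\Big]^{|\Gamma|/L^d}\le C^{|\Gamma|}.\tag{16}
$$

Here $Z_h$ is the partition function built from $\kappa$, and the last step uses $P=3\log\eta+O(1)$.

Condition on the axes $\pm S_x$. The signs form an Ising model whose couplings satisfy

$$
|J_e|=\frac{\big|\sqrt{1+y}\,(\sqrt{1+u}-\sqrt{1-u})-u\big|}{T}\le\frac{C(|yu|+|u|^3)}{\eta^2}.
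$$

If $|y|\le\varepsilon\eta$ and $\eta\le\varepsilon\le1$, then

$$|J_e|\le C\varepsilon(1+|r|)^3\le C\varepsilon\exp(2^{-d}\mathcal E_e).$$

An Ising two-point function is bounded in modulus by that of the ferromagnet with couplings $|J_e|$. The latter is at most the sum of $\prod\tanh|J_e|$ over self-avoiding paths between the two points [15]. Represent the fields by bonds to one extra spin, and average using (16). For small fixed $\varepsilon$,

$$
|\langle S_x\rangle|\le|h|\sum_{l\ge0}(Cz\varepsilon)^l\le C|h|.
$$

Hence $P(h)-P(0)\le C|h|^2$. By the variational principle, every pure phase satisfies $h_A\cdot\mathbf m_A+h_B\cdot\mathbf m_B\le C|h|^2$ for all small $h$. Both magnetizations therefore vanish. ∎

## IV. Conclusions

For $d\ge21$, we have proved that thermal fluctuations produce the two ferrimagnetic regions seen by Tsai and Landau, at every ratio $|J_{AF}|/J_{DE}>1/\sqrt8$ other than $1/2$, with the limiting magnetizations that they proposed. The selection comes from the factor $\sqrt{2\pi/e}$ per pair of spins in (14), by which a full cone outweighs two narrow arcs. Near the ratio $1/2$, magnetization sets in at a temperature of order $y^2$.

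On the cubic lattice we have obtained the free energy up to $O(T)$, proved the nonmagnetic wedge and excluded the saturated canted state. We have not proved ferrimagnetism for $3\le d\le20$. Extending Lemma 5 to those dimensions would suffice, since every other step holds for all $d\ge3$.
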